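\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{The sharp threshold for invariant measures of the\\ nonlinear stochastic heat equation with no drift term}
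\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invariant measures of $\partial_t u-\frac12\Delta u=b(x,u)\dot W$ on $\R^d$, where $b$ is
Lipschitz and the Gaussian noise is white in time and homogeneous in space. Earlier existence
results need a small Lipschitz constant. We show that only the linear growth rate $\ell_b$ of $b$
matters, and that the threshold is the critical point $\lambda_c$ of the weak disorder phase of the
parabolic Anderson model. Under mild conditions on the spectral measure, for $\ell_b<\lambda_c$ there
is an invariant measure with any prescribed mean. These measures describe the long time behavior of
solutions, and their mixtures include all invariant measures with uniformly integrable marginals.
For every $\ell\ge\lambda_c$ we construct $b$ with $\ell_b=\ell$ for which no polynomially weighted
$L^2$ space carries an invariant measure.
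\end{abstract}

\tableofcontents

\section{Introduction}

We consider the \textit{nonlinear stochastic heat equation} (SHE)
\begin{equation}\label{E:SHE}
  \frac{\partial u}{\partial t}(t,x)-\frac12\Delta u(t,x)=b(x,u(t,x))\dot W(t,x),
  \quad t>0,\ x\in\R^d,\qquad u(0,\cdot)=\mu,
\end{equation}
in the setting of Chen and Eisenberg~\cite{CE}. The centered Gaussian noise $\dot W$ is defined for
all real times and generates the filtration $\{\F_t\}$. It is white in time. Its spatial covariance is
a nonzero, nonnegative and nonnegative definite tempered measure $\Gamma$, whose Fourier transform
$\widehat f$ is the \textit{spectral measure}. The initial condition is a signed measure with
$\int e^{-a|x|^2}|\mu|(\ud x)<\infty$ for all $a>0$. The coefficient is measurable and satisfies
\[
  |b(x,y)-b(x,y')|\le L_b|y-y'|,\qquad |b(x,0)|\le L_0 .
\]
The case $b(x,y)=\lambda y$ is the \textit{parabolic Anderson model} (PAM). Write
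$G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, $P_t\mu=G(t,\cdot)*\mu$ and $J_0(t,x;\mu)=P_t\mu(x)$. A
solution $u(t,x;\mu)$ is a mild solution in the sense of Walsh and Dalang~\cite{Da,Wa}:
\[
  u(t,x)=J_0(t,x;\mu)+\int_0^t\!\!\int_{\R^d}G(t-r,x-y)\,b(y,u(r,y))\,W(\ud r,\ud y).
\]
Our state spaces are those of Tessitore and Zabczyk.

\begin{definition}[\cite{TZ}]
A positive, bounded, continuous and integrable function $\rho$ is an \textit{admissible weight} if
$P_t\rho\le C_T\rho$ whenever $0\le t\le T<\infty$. The space $L^2_\rho$ has the norm
$\|v\|_\rho=(\int v^2\rho)^{1/2}$.
\end{definition}

For real $\alpha$ put
\[
  \Upsilon_\alpha(0)=(2\pi)^{-d}\int_{\R^d}\frac{\widehat f(\ud\xi)}{|\xi|^{2(1-\alpha)}},
  \qquad \Upsilon(0)=\Upsilon_0(0).
\]
\textit{We assume throughout that $\Upsilon(0)<\infty$.} This forces $d\ge3$. Without it, even the
solution with $b\equiv1$ has unbounded variance.

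Invariant measures for~\eqref{E:SHE} were first obtained in~\cite{TZ}. The main result
of~\cite{CE}, Theorem~1.4 there, gives tightness in $L^2_\rho$ for rough initial data, and an
invariant measure, provided that
\begin{equation}\label{E:CE}
  128\,L_b^2\,\Upsilon(0)<\alpha<1\quad\text{and}\quad\Upsilon_\alpha(0)<\infty\quad\text{for some }\alpha .
\end{equation}
Convergence to a stationary solution was proved under smallness conditions on $L_b$ by Gu and
Li~\cite{GL} and by Chen, Ouyang, Tindel and Xia~\cite{COTX}. The widest range known to us is
\begin{equation}\label{E:WN}
  L_b^2\,\Upsilon(0)<1 .
\end{equation}
Under~\eqref{E:WN}, and for $b$ independent of $x$, Joseph, Khoshnevisan, Kim and Mueller~\cite{JKKM}
construct one invariant measure for each mean and classify the annealed ones. H.~Chen~\cite{HC} has
a classification on metric measure spaces under the analogous condition. These works rest on a
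contraction estimate for second moments. The aim of this paper is to decide whether any restriction
on $b$ is needed, and to find the right one.

\subsection{Main results}

Let $Z^\lambda_tv$ be the solution at time $t$ of the PAM with parameter $\lambda$ started from $v$.
Define
\[
  \lambda_2=\sup\Big\{\lambda:\ \sup_t\E\big[Z^\lambda_t1(0)^2\big]<\infty\Big\},\qquad
  \lambda_c=\sup\Big\{\lambda:\ \{Z^\lambda_t1(0)\}_{t\ge0}\text{ is uniformly integrable}\Big\}.
\]
The interval $(0,\lambda_c)$ is the \textit{weak disorder} phase of the associated directed polymer;
see~\cite{MSZ}, and~\cite{CRW} for environments with long range correlations. We have
\begin{equation}\label{E:order}
  \Upsilon(0)^{-1/2}\le\lambda_2\le\lambda_c ,
\end{equation}
and the first inequality is strict when $\widehat f$ has a density (Section~\ref{SS:compare}). The
relevant feature of $b$ is its \textit{growth rate}
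\[
  \ell_b=\limsup_{|y|\to\infty}\ \sup_x\frac{|b(x,y)|}{|y|}\le L_b .
\]
Our positive results hold under either of the following conditions:
\begin{enumerate}[(A)]
  \item $\ell_b<\lambda_2$;
  \item $\ell_b<\lambda_c$, and $\Upsilon_{-\eps}(0)<\infty$ for some $\eps>0$.
\end{enumerate}
Neither restricts $L_b$. Each of~\eqref{E:CE} and~\eqref{E:WN} implies (A). The integrability
required in (B) concerns only the behavior of $\widehat f$ at the origin.

\begin{theorem}\label{T:Mom}
Assume (A) or (B). There are $p>1$, $C<\infty$ and a function $\delta(\tau)\to0$ as $\tau\to\infty$
such that, for all bounded $\vp$, $t\ge0$, $\tau\ge1$ and $x\in\R^d$,
\begin{gather}
  \|u(t,x;\vp)\|_p\le C(1+\|\vp\|_\infty),\label{E:Mom}\\
  \big\|P_\tau u(t,\cdot;\vp)(x)-P_{t+\tau}\vp(x)\big\|_p\le\delta(\tau)(1+\|\vp\|_\infty).\label{E:Avg}
\end{gather}
For every initial measure, $\E|u(t,x;\mu)|\le CJ_0(t,x;1+|\mu|)$.
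\end{theorem}

\begin{theorem}\label{T:Main}
Assume (A) or (B), and let $\rho$ be an admissible weight with $\int\sqrt\rho<\infty$.
\begin{enumerate}[(a)]
  \item For each $\theta\in\R$ there is a time-stationary solution $u_\theta$ on $\R\times\R^d$ with
    $\E u_\theta(t,x)=\theta$ and $\sup_x\|u_\theta(t,x)\|_p<\infty$. The law $\nu_\theta$ of
    $u_\theta(0)$ is an invariant measure on $L^2_\rho$.
  \item Suppose that some positive function $\tilde\rho$ satisfies
    \begin{equation}\label{E:Init}
      \int\frac{\rho}{\tilde\rho}<\infty\quad\text{and}\quad
      \limsup_{t\to\infty}\int J_0(t,x;1+|\mu|)^2\tilde\rho(x)\,\ud x<\infty .
    \end{equation}
    Then for every $\tau>0$ the laws of $u(t,\cdot;\mu)$, $t\ge\tau$, are tight in $L^2_\rho$.
  \item Let $\mu=\vp+\mu'$, with $\vp$ bounded and $\sup_xJ_0(t,x;|\mu'|)\to0$ as $t\to\infty$. With
    $\theta(t)=P_t\vp(0)$,
    \[
      \lim_{t\to\infty}\E\|u(t,\cdot;\mu)-u_{\theta(t)}(t)\|_\rho=0 .
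    \]
  \item Let $\nu$ be an invariant measure on $L^2_\rho$ such that
    $\operatorname{ess\,sup}_x\int(|v(x)|-A)_+\nu(\ud v)\to0$ as $A\to\infty$. Then
    $\nu=\int\nu_\theta\,\pi(\ud\theta)$ for a probability measure $\pi$ on $\R$.
\end{enumerate}
\end{theorem}

Hypotheses (i) and (ii) of~\cite[Theorem~1.4]{CE} imply~\eqref{E:Init}, and~\eqref{E:Init} implies
$\int\sqrt\rho<\infty$ by the Cauchy--Schwarz inequality. So Theorem~\ref{T:Main} contains that
theorem. The next result shows that $\lambda_c$ cannot be improved, not even at the endpoint.

\begin{theorem}\label{T:Sharp}
Suppose that $\widehat f$ has a density. Then $\lambda_c<\infty$. For all $L\ge\ell\ge\lambda_c$ with
$L>\lambda_c$, there are a positive increasing coefficient $b=b(y)$ with $L_b=L$ and $\ell_b=\ell$,
and times $t_k\to\infty$, such that
\[
  \int_{[0,1)^d}u(t_k,x;\vp)\,\ud x\longrightarrow-\infty\quad\text{in probability}
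\]
whenever $\int\vp(x)^2(1+|x|)^{-a}\ud x<\infty$ for some $a$. In particular, there is no invariant
measure on $L^2_\rho$ if $\rho(x)\ge c(1+|x|)^{-a}$ for some $a,c>0$. Moreover, the laws of
$u(t,\cdot;0)$, $t\ge1$, are not tight in $L^2_\rho$ for any admissible $\rho$.
\end{theorem}

\begin{corollary}\label{C:iff}
Suppose that $\widehat f$ has a density and that $\Upsilon_{-\eps}(0)<\infty$ for some $\eps>0$. Let
$\rho(x)=(1+|x|^a)^{-1}$ with $a>2d$, and let $\ell\ge0$. Equation~\eqref{E:SHE} has an invariant
measure on $L^2_\rho$ for every $b$ with $\ell_b=\ell$ if and only if $\ell<\lambda_c$.
\end{corollary}

Nonnegative solutions with $b(x,0)=0$ can be compared directly with the PAM. The difficulty is that,
in general, the noise keeps creating mass of both signs. We show that opposite signs cancel at a
definite rate (Lemma~\ref{L:Doeblin}). We also show that, outside a very unlikely event, the created
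mass can be absorbed into a difference of two positive solutions (Lemma~\ref{L:source}). Above
$\lambda_c$, positive mass escapes into high and rare peaks, and a one-sided coefficient turns this
loss into a drift towards $-\infty$.

Several ingredients are borrowed. Lemma~\ref{L:compare} is a form of Kahane's inequality~\cite{Ka};
related comparisons appear in~\cite{CFG,CK}. Lemma~\ref{L:Lp} is Junk's argument~\cite{J1}, and the
noise operator was applied to polymers in~\cite{J2}. Lower deviations are derived from Ehrhard's
inequality as in~\cite{PV}. Starting the equation in the remote past follows~\cite{GL}, and $L^1$
couplings go back to the lattice theory~\cite{CG,Sh}. Proposition~\ref{P:VSD} is an analogue of the
theorem of Junk and Lacoin~\cite{JL} that strong and very strong disorder coincide for lattice
polymers. We follow their route, from localization of the endpoint to the fractional moment criterion
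of~\cite{CV}.

\subsection{Outline and notation}

Section~\ref{S:Linear} treats linear equations with random coefficients. Theorems~\ref{T:Mom},
\ref{T:Main} and~\ref{T:Sharp} are proved in Sections~\ref{S:Mom}, \ref{S:Main} and~\ref{S:Sharp}.
Section~\ref{S:Disc} contains comparisons, examples and the cases left open.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\cN_p(v)=\sup_x\|v(x)\|_p$. The letter $Q$
runs over the integer translates of $Q_0=[0,1)^d$, and $v(Q)=\int_Qv$, $\langle v\rangle=\int v$. For
nonnegative random variables, $X\preceq Y$ means that $\E F(X)\le\E F(Y)$ for all lower semicontinuous
convex $F$ on $[0,\infty)$. Put
\[
  \cQ(\vp)=\int\Gamma(\ud z)\int\vp(y)\vp(y-z)\,\ud y,\qquad
  k(t)=\cQ(G(t,\cdot))=(2\pi)^{-d}\int e^{-t|\xi|^2}\widehat f(\ud\xi).
\]
Then $k$ is decreasing and $\int_0^\infty k=\Upsilon(0)$. Under (B), $\int_s^\infty k\le Cs^{-\eps}$.
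For $q\ge2$, the Burkholder and Minkowski inequalities give, with $C_2=1$,
\begin{equation}\label{E:BDG}
  \Big\|\iint\sigma(r,y)W(\ud r,\ud y)\Big\|_q^2\le C_q\int\cQ(\|\sigma(r,\cdot)\|_q)\,\ud r .
\end{equation}
Let $T_z$ multiply the $n$-th Wiener chaos by $e^{-nz}$. Thus $Z^L_tv=T_{\log(\lambda/L)}Z^\lambda_tv$
for $L\le\lambda$. We use three classical facts.
\begin{itemize}
  \item (Nelson~\cite{Ne}) $\|T_zX\|_q\le\|X\|_p$ if $z\ge0$, $1<p\le q$ and $q-1\le e^{2z}(p-1)$.
  \item (Stein~\cite[Chapter III, Theorem 1]{St}) For $1<p<\infty$, the map $z\mapsto T_z$ is bounded
    and holomorphic on $L^p(\Omega)$ in some sector $|\arg z|<\vartheta_p$.
  \item (Ehrhard~\cite{Eh}) If $F$ is a convex function of a Gaussian vector, then
    $a\mapsto\Phi^{-1}(\PP(F\le a))$ is concave, where $\Phi$ is the standard normal distribution
    function.
\end{itemize}

\section{Linear equations with random coefficients}\label{S:Linear}

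We first record the basic bound of~\cite{CH} in a form that allows random coefficients.

\begin{lemma}\label{L:basic}
Let $q\ge2$. Let $\Sigma(t,x,y)$ be predictable, $L$-Lipschitz in $y$, and such that
$g_q=\sup_{t,x}\|\Sigma(t,x,0)\|_q<\infty$. The SHE with coefficient $\Sigma$ has a unique solution
$w$ obeying a bound of the form
\[
  \|w(t,x)\|_q\le Ce^{Ct}\big(J_0(t,x;|\mu|)+g_q\big),
\]
and $C$ can be chosen to depend only on $q$, $L$ and $\Gamma$.
\end{lemma}
\begin{proof}
Let $J=J_0(\cdot,\cdot;|\mu|)+g_q$. As a function of $y$, the product $G(t-r,x-y)G(r,y-y_0)$ is
$G(t,x-y_0)$ times a translate of $G(r(t-r)/t,\cdot)$. Hence
\begin{equation}\label{E:kernel}
  \cQ\big(G(t-r,x-\cdot)J(r,\cdot)\big)\le k\big(r(t-r)/t\big)J(t,x)^2 .
\end{equation}
Also $\int_0^te^{-\gamma(t-r)}k(r(t-r)/t)\ud r\le2\int_0^\infty e^{-\gamma r}k(r/2)\ud r$, which is
small for large $\gamma$. By~\eqref{E:BDG}, the Picard map is then a contraction for the norm
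$\sup_{t,x}e^{-\gamma t/2}\|w(t,x)\|_q/J(t,x)$.
\end{proof}

Let $\beta$ and $g$ be bounded and predictable. We write $\cZ^\beta_{s,t}v$ for the solution with
coefficient $\beta y$ started at time $s$ from $v$. We write $\cR^\beta_{s,t}g$ for the solution with
coefficient $\beta y+g$ started at time $s$ from $0$. We omit $s$ when $s=0$, and $\beta$ when it is
clear. By uniqueness, these maps are linear, and
\[
  \cZ_{s,t}=\cZ_{r,t}\cZ_{s,r},\qquad \cR_{s,t}=\cZ_{r,t}\cR_{s,r}+\cR_{r,t}\qquad(s\le r\le t).
\]
The difference of two solutions of~\eqref{E:SHE} has the form $\cZ^\beta v$ with $|\beta|\le L_b$.
Conditioning on $\F_s$ leaves the later noise unchanged. So statements proved for deterministic $v$
also hold for $\F_s$-measurable $v$, with conditional expectations.

\begin{lemma}[Convex comparison]\label{L:compare}
Let $v,v_1,\dots,v_m\ge0$, and let $\psi$ be a nonnegative measure that integrates $P_tv$ and every
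$P_tv_i$.
\begin{enumerate}[(1)]
  \item $\cZ^\beta_tv\ge0$. Consequently $\E|\cZ^\beta_tv'|\le P_t|v'|$ for signed $v'$.
  \item Let $|\beta_i|\le\lambda$, and let $\cZ^{\beta_i}$ be driven by a copy $W_i$ of $W$. Suppose
    that the $W_i$ are noises for one filtration, and that any two are equal or independent. Then
    \[
      \int\sum_i\cZ^{\beta_i}_tv_i\,\ud\psi\ \preceq\ \int Z^\lambda_t\Big(\sum_iv_i\Big)\ud\psi .
    \]
  \item If $\beta\ge\lambda\ge0$, then $\int Z^\lambda_tv\,\ud\psi\preceq\int\cZ^\beta_tv\,\ud\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:basic} and approximation, we may take the initial data bounded and $\psi$ finite.

\textbf{Step 1.} Let $w=\cZ^\beta v$, and let $w^\eps$ solve
\begin{equation}\label{E:moll}
  w^\eps(t,x)=P_tv(x)+\int_0^t\!\!\int P_\eps\big[G(t-r,x-\cdot)w^\eps(r,\cdot)\big](y)\,\beta(r,y)W(\ud r,\ud y).
\end{equation}
Since $\cQ(P_\eps\vp)\le\cQ(\vp)$, the Picard series $w^\eps=\sum_nw_n^\eps$ converges in $L^2(\Omega)$
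uniformly in $\eps$ and $x$. By induction, $w_n^\eps(t,x)$ converges in $L^2(\Omega)$ to the
corresponding term $w_n(t,x)$ of $w$. Indeed, $w^\eps_{n+1}-w_{n+1}$ is a sum of two stochastic
integrals. The one containing $w_n^\eps-w_n$ tends to zero by~\eqref{E:BDG} and dominated convergence.
The other has the integrand $\beta(P_\eps-1)[G(t-r,x-\cdot)w_n(r,\cdot)]$. This tends to zero pointwise
in $L^2(\Omega)$, because $w_n$ is $L^2(\Omega)$-continuous in space. Its norm is at most
$C(G(t-r+\eps,x-\cdot)+G(t-r,x-\cdot))$, and $\cQ$ of this function is at most $Ck(t-r)$. So dominated
convergence applies again, and $w^\eps(t,x)\to w(t,x)$ in $L^2(\Omega)$.

\textbf{Step 2.} For a continuous path $B$, put
\[
  N^B_r=\int_0^r\!\!\int G(\eps,B_s-y)\beta(s,y)W(\ud s,\ud y),\qquad
  \mathcal E^B_r=\exp\big(N^B_r-\tfrac12[N^B]_r\big).
\]
Multiply the identity $\mathcal E^B_t=1+\int_0^t\mathcal E^B_r\ud N^B_r$ by $v(B_0)$, and average over
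Brownian paths run backwards from $B_t=x$. By the Markov property at time $r$, the average of
$v(B_0)\mathcal E^B_t$ solves~\eqref{E:moll}. This proves (1). It also shows that
$\int w^\eps(t)\ud\psi=\int\mathcal E^B_t\,\mathsf m(\ud B)$, for a finite measure $\mathsf m$ that does
not depend on $\beta$. Sampling paths from $\mathsf m$ and using the law of large numbers, we
approximate this integral in $L^2(\Omega)$ by finite sums $\sum_ja_j\mathcal E^{B^j}_t$ with $a_j\ge0$.

\textbf{Step 3.} It remains to compare such finite sums, for smooth convex $F$ with bounded
derivatives. Let $\tilde N^j$ and $\tilde{\mathcal E}^j$ belong to the path $B^j$ and to the PAM. Then
$\ud[\tilde N^i,\tilde N^j]_r=c_{ij}(r)\ud r$ with the deterministic coefficients
$c_{ij}(r)=\lambda^2P_{2\eps}\Gamma(B^i_r-B^j_r)\ge0$. In (2) we have
$\ud[N^i,N^j]_r\le c_{ij}(r)\ud r$, and in (3) the reverse inequality. The function
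\[
  \Psi(r,y)=\E F\Big(\sum_jy_j\tilde{\mathcal E}^j_t/\tilde{\mathcal E}^j_r\Big)
\]
satisfies $\partial_r\Psi+\frac12\sum c_{ij}y_iy_j\partial_{ij}\Psi=0$ and $\partial_{ij}\Psi\ge0$. By
It\^o's formula, $\Psi(r,(a_j\mathcal E^{B^j}_r)_j)$ is a supermartingale in (2) and a submartingale
in (3). Comparing $r=0$ with $r=t$ finishes the proof.
\end{proof}

\begin{lemma}\label{L:neg}
Let $v\ge0$ be nonzero, and suppose that $\|Z^\lambda_tv(x)\|_p\le A\,P_tv(x)$ for some $p>1$. If
$|\beta|\le\lambda$, then $\E[(\cZ^\beta_tv(x)/P_tv(x))^{-n}]\le C(n,p,A)$ for all $n\ge1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:compare} it suffices to treat $X=Z^\lambda_tv(x)/P_tv(x)$. H\"older's inequality gives
$\PP(X>1/2)\ge\kappa:=(2A)^{-p/(p-1)}$. By the preceding proof, $X$ is a limit in probability of
variables $X'$ of mean one that are finite sums of exponentials of jointly Gaussian variables. Close
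to the limit,
\[
  \PP(X'\le1/4)\le1-\kappa/2,\qquad \PP(X'\le4/\kappa)\ge1-\kappa/4 .
\]
Now $\log X'$ is a convex function of a Gaussian vector. Ehrhard's inequality and these two bounds
give $\PP(\log X'\le-a)\le\Phi(C-ca)$ for $a\ge\log4$, with $c,C>0$ depending only on $\kappa$.
Fatou's lemma concludes.
\end{proof}

\begin{lemma}[Cancellation]\label{L:Doeblin}
For all $L,\tau>0$ there is $c_\tau\in(0,1)$ such that, for $|\beta|\le L$ and signed $v$,
\[
  \E|\cZ_\tau v|\le(1-c_\tau)P_\tau|v|+c_\tau|P_\tau v| .
\]
Consequently, $w_j=\cZ_{s,s+j\tau}v$ satisfies
\begin{equation}\label{E:Doeblin}
  \E\big[|w_n|\,\big|\,\F_s\big]\le(1-c_\tau)^nP_{n\tau}|v|
  +\sum_{j=0}^{n-1}c_\tau(1-c_\tau)^jP_{j\tau}\E\big[|P_\tau w_{n-1-j}|\,\big|\,\F_s\big].
\end{equation}
\end{lemma}
\begin{proof}
Let $X_\pm=\cZ_\tau v_\pm(x)$ and $m_\pm=P_\tau v_\pm(x)$. We may assume that $m_\pm>0$. By
Lemmas~\ref{L:basic} and~\ref{L:neg}, $\E[m_\pm/X_\pm]\le C_\tau$. By Jensen's inequality,
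\[
  \E\min(X_+,X_-)\ge\big(\E[1/X_++1/X_-]\big)^{-1}\ge\min(m_+,m_-)/(2C_\tau).
\]
Apply the identity $|a-a'|=a+a'-2\min(a,a')$ to both pairs, and take $c_\tau=1/(2C_\tau)$. Iteration
gives~\eqref{E:Doeblin}.
\end{proof}

From now on, $\zeta_t=Z^\lambda_t1_{Q_0}$ and $M_t=\langle\zeta_t\rangle$. The total mass $M_t$ is a
continuous square integrable martingale with $M_0=1$. Reversing time in Step 2 above shows that
$\langle Z^\lambda_t\vp\rangle$ has the law of $\int\vp\,Z^\lambda_t1$. Hence
\begin{equation}\label{E:point}
  \langle Z^\lambda_t\vp\rangle\preceq\langle\vp\rangle Z^\lambda_t1(0)\quad(\vp\ge0),\qquad
  \|Z^\lambda_t1(0)\|_p\le C_*\|M_t\|_p\quad(1\le p\le2),
\end{equation}
where $C_*\ge1$ is independent of $t$ and $p$. The first relation is Jensen's inequality. The second
follows from Lemma~\ref{L:basic} if $t\le1$. If $t>1$, that lemma bounds the conditional $L^2$ norm of
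$Z^\lambda_t1(0)$ given $\F_{t-1}$ by $C\sum_Q(\sup_QG(1,\cdot))(Z^\lambda_{t-1}1)(Q)$, and each
$(Z^\lambda_{t-1}1)(Q)$ has the law of $M_{t-1}$.

\begin{lemma}\label{L:Lp}
If $\lambda<\lambda_c$, then $\sup_t\|Z^\lambda_t1(0)\|_p<\infty$ for some $p\in(1,2)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:compare} and~\eqref{E:point}, $M$ is uniformly integrable. Let $\tau$ be its hitting
time of $a>1$. Then $a\PP(\tau<\infty)=\E[M_\infty;\tau<\infty]\to0$ as $a\to\infty$. The Markov
property at $\tau$ and~\eqref{E:point} give
\[
  \E M_t^p\le a^p+C_*^2a^p\,\PP(\tau<\infty)\,\E M_t^p .
\]
Choose $a$ with $C_*^2a\PP(\tau<\infty)\le1/4$, and then $p$ with $a^{p-1}\le2$. We obtain
$\E M_t^p\le2a^p$, and~\eqref{E:point} concludes.
\end{proof}

\section{Moment estimates -- Proof of Theorem~\ref{T:Mom}}\label{S:Mom}

Fix $\ell_b<\ell<L<\lambda$, with $\lambda<\lambda_2$ under (A) and $\lambda<\lambda_c$ under (B).
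There is $p_0>1$ with $\sup_t\|Z^\lambda_t1(0)\|_{p_0}<\infty$. We take $p_0=2$ under (A), and
$p_0<2$ from Lemma~\ref{L:Lp} under (B). Define $q>p_0$ by $(q-1)L^2=(p_0-1)\lambda^2$. Let $p=2$
under (A), and let $p_0<p<\min(q,2)$ under (B).

\begin{lemma}\label{L:hyper}
There are deterministic Markov kernels $\cK_t$ such that, for $|\beta|\le L$ and $s,t\ge0$,
\[
  \|P_s\cZ_tv(x)\|_q\le C\big(P_s\cK_t|v|^{p_0}(x)\big)^{1/p_0}.
\]
In particular, $\cN_p(\cZ_{s,t}v)\le C\cN_p(v)$ for $\F_s$-measurable $v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:compare} and Nelson's inequality, the left side is at most
$\|P_sZ^\lambda_t|v|(x)\|_{p_0}$. Since $Z^\lambda_t$ is linear and positive, H\"older's inequality
gives $(Z^\lambda_t|v|)^{p_0}\le(Z^\lambda_t1)^{p_0-1}Z^\lambda_t(|v|^{p_0})$. So we may take
$\cK_th=\E[(Z^\lambda_t1)^{p_0-1}Z^\lambda_th]/\E[(Z^\lambda_t1)^{p_0}]$. The last assertion follows by
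conditioning, since $p_0\le p<q$.
\end{proof}

\begin{lemma}\label{L:decay}
Assume (B). There is $\gamma>0$ such that, for $|\beta|\le L$, $s\ge1$, $t\ge0$ and $\F_0$-measurable
$v$,
\[
  \cN_p\big(P_s(\cZ_t-P_t)v\big)\le Cs^{-\gamma}\cN_p(v).
\]
\end{lemma}
\begin{proof}
Fix $x$. For deterministic $v\ge0$, put $X^L(v)=P_s(Z^L_t-P_t)v(x)$ and
$a=(P_s\cK_tv^p(x))^{1/p}$. By Lemma~\ref{L:compare}, conditioning, and the splitting $v=v_+-v_-$, it
suffices to show that $\|X^L(v)\|_p\le Cs^{-\gamma}a$.

Suppose first that $0\le v\le1$, and let $X=X^\lambda(v)$. Then $\|X\|_{p_0}\le C$. By
iterating~\eqref{E:BDG}, the $n$-th chaos of $X$ has squared $L^2$ norm at most
$\lambda^{2n}\Upsilon(0)^{n-1}\int_s^\infty k$. So there is $z_0>\log(\lambda/L)$ such that
\[
  \|T_zX\|_{p_0}\le\|T_zX\|_2\le Cs^{-\eps/2}\qquad\text{for }\operatorname{Re}z\ge z_0 .
\]
By Stein's theorem, $\|T_zX\|_{p_0}\le C$ in the triangle $|\arg z|\le\vartheta_{p_0}/2$,
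$\operatorname{Re}z\le z_0$. Apply the two-constants theorem in this triangle to the holomorphic
functions $z\mapsto\E[YT_zX]$, with $Y$ in the unit ball of the dual space. At the interior point
$z=\log(\lambda/L)$ it gives $\|X^L(v)\|_{p_0}\le Cs^{-\gamma_1}$ for some $\gamma_1>0$. Since
$\|X^L(v)\|_q\le C$ by Lemma~\ref{L:hyper}, interpolation gives $\|X^L(v)\|_p\le Cs^{-\gamma_2}$ for
some $\gamma_2>0$.

For general $v\ge0$, write $v=\min(v,Ha)+(v-Ha)_+$. Apply the bound just proved to the first part, and
Lemma~\ref{L:hyper} to the second. As $(v-Ha)_+^{p_0}\le v^p(Ha)^{p_0-p}$, we obtain
\[
  \|X^L(v)\|_p\le CHs^{-\gamma_2}a+CH^{1-p/p_0}a .
\]
Take $H=s^{\gamma_2/2}$.
\end{proof}

\begin{lemma}\label{L:source}
Assume (B). Let $|\beta|\le\ell$ and $|g|\le g_0$. For $s\ge1$ and $0\le t\le s$, we have
$\cN_p(P_s\cR_tg)\le Cs^{-\gamma/2}$, where $C$ depends on $g$ only through $g_0$.
\end{lemma}
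\begin{proof}
Choose $\kappa>0$ with $\kappa g_0\le L-\ell$, and let $H=s^{\gamma/2}$. Let $v^+$ start from the
constant $H$ and solve the SHE with coefficient $\beta y+g\min(1,\kappa|y|)$. Let $v^-=\cZ^\beta H$.
Then $v^+=\cZ^{\beta'}H$ for a predictable $\beta'$ with $|\beta'|\le L$, and
\[
  \cR_tg=v^+(t)-v^-(t)+\cR_tg_1,\qquad g_1=g\cdot\big(1-\min(1,\kappa v^+)\big).
\]
Lemma~\ref{L:decay} gives $\cN_p(P_s(v^\pm(t)-H))\le CHs^{-\gamma}=Cs^{-\gamma/2}$.

The source $g_1$ vanishes unless $v^+<1/\kappa$. By Lemma~\ref{L:neg}, $\|g_1(r,y)\|_2\le C_nH^{-n}$
for every $n$, uniformly in $(r,y)$. Cut $[0,t]$ into intervals $[r,r']$ of length at most one. Then
$\cR_tg_1=\sum\cZ_{r',t}\cR_{r,r'}g_1$, so Lemmas~\ref{L:basic} and~\ref{L:hyper} give
$\cN_p(\cR_tg_1)\le C_n(1+t)H^{-n}$. For large $n$ this is at most $Cs^{-\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mom}]
Let $u=u(\cdot,\cdot;\vp)$. Since $\ell_b<\ell$, we can write $b(x,u(t,x))=\beta u+g$ with
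$|\beta|\le\ell$ and $|g|\le g_0$, where $g_0$ depends only on $b$ and $\ell$. Fix $t^*<\infty$. By
Lemma~\ref{L:basic}, $N=\sup_{t\le t^*}\cN_p(u(t))$ is finite.

\textbf{Step 1.} We claim that there is $\delta_0(\tau)\to0$, independent of $t^*$ and $\vp$, with
\begin{equation}\label{E:Avg0}
  \cN_p\big(P_\tau u(t)-P_{t+\tau}\vp\big)\le\delta_0(\tau)(1+N)\qquad(t\le t^*,\ \tau\ge1).
\end{equation}
Under (A), \eqref{E:BDG} bounds the left side by $(\int_\tau^\infty k)^{1/2}(\ell N+g_0)$. Under (B),
put $t_j=(t+\tau-2^j\tau)_+$. Telescoping the quantities $P_{t+\tau-t_j}u(t_j)$ gives
\[
  P_\tau u(t)-P_{t+\tau}\vp=\sum_{j:\,t_j>0}P_{2^j\tau}
  \Big[(\cZ_{t_{j+1},t_j}-P_{t_j-t_{j+1}})u(t_{j+1})+\cR_{t_{j+1},t_j}g\Big].
\]
As $t_j-t_{j+1}\le2^j\tau$, Lemmas~\ref{L:decay} and~\ref{L:source} give~\eqref{E:Avg0} with
$\delta_0(\tau)=C\tau^{-\gamma/2}$.

\textbf{Step 2.} Let $T=n\tau\le t\le t^*$ and $s=t-T$. Put
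\[
  w_j=\cZ_{s,s+j\tau}u(s)=u(s+j\tau)-\cR_{s,s+j\tau}g\qquad(0\le j\le n).
\]
The last term has $\cN_p$ norm at most $C_T$, by Lemma~\ref{L:basic}. Since $1<p<q$, for each $\eta>0$
there is $C_\eta$ with $\|X\|_p\le\eta\|X\|_q+C_\eta\|X\|_1$ for all $X$. Apply this to $w_n(x)$
conditionally on $\F_s$. Bound the conditional $L^q$ norm by Lemma~\ref{L:hyper} and the conditional
$L^1$ norm by~\eqref{E:Doeblin}, and then take $L^p$ norms. This gives
\[
  \cN_p(w_n)\le C\eta N+C_\eta\Big[(1-c_\tau)^nN+\max_{j<n}\cN_p(P_\tau w_j)\Big].
\]
By~\eqref{E:Avg0}, $\cN_p(P_\tau w_j)\le\|\vp\|_\infty+\delta_0(\tau)(1+N)+C_T$. Choose $\eta$, then
$\tau$, then $n$, so that
\[
  C\eta+C_\eta\delta_0(\tau)+C_\eta(1-c_\tau)^n\le\tfrac12 .
\]
These choices do not depend on $t^*$ or $\vp$. Using Lemma~\ref{L:basic} for $t\le T$, we get
$N\le\frac12N+C(1+\|\vp\|_\infty)$. This proves~\eqref{E:Mom}, and~\eqref{E:Avg} follows
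from~\eqref{E:Avg0}.

\textbf{Step 3.} Use Lemma~\ref{L:basic} up to time one, and Lemma~\ref{L:compare}(1) afterwards. For
any two initial measures this yields
\begin{equation}\label{E:L1}
  \E|u(t,x;\mu)-u(t,x;\tilde\mu)|\le CJ_0(t,x;|\mu-\tilde\mu|).
\end{equation}
Taking $\tilde\mu=0$ proves the last assertion.
\end{proof}

\section{Tightness and construction -- Proof of Theorem~\ref{T:Main}}\label{S:Main}

Put $|v|_*=\int|v|\sqrt\rho$. Admissibility gives
$\|G(s,\cdot-y)\|_\rho^2=G(2s,0)P_{s/2}\rho(y)\le C_s\rho(y)$. By Minkowski's inequality,
\begin{equation}\label{E:smooth}
  \|P_sv\|_\rho\le C_s|v|_* .
\end{equation}
Combining this with Lemma~\ref{L:basic}, conditionally on $\F_{t-1}$, we find for any solutions $u,u'$
that
\begin{equation}\label{E:smooth2}
  \E\|u(t)\|_\rho\le C(1+\E|u(t-1)|_*),\qquad
  \E\|u(t)-u'(t)\|_\rho\le C\,\E|u(t-1)-u'(t-1)|_* .
\end{equation}

\subsection{Proof of parts (a), (c) and (d)}

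Let $u$ and $u'$ start at times $s$ and $s'$ from functions $\vp$ and $\vp'$ bounded by $A$. Their
difference solves a linear equation with $|\beta|\le L_b$. Lemma~\ref{L:Doeblin} applies however large
$L_b$ is. If $t-n\tau\ge\max(s,s')$, then~\eqref{E:Doeblin}, \eqref{E:Mom} and~\eqref{E:Avg} give
\begin{equation}\label{E:forget}
  \E|u(t,x)-u'(t,x)|\le C_A\big[(1-c_\tau)^n+\delta(\tau)\big]
  +\max_{j<n}P_{j\tau}\big|P_{t-s-j\tau}\vp-P_{t-s'-j\tau}\vp'\big|(x).
\end{equation}
The bracket is made small by choosing first $\tau$ and then $n$.

\begin{proof}[Proof of (a)]
For $\vp=\vp'=\theta$, the last term in~\eqref{E:forget} vanishes. So the solution started from
$\theta$ at time $s$ converges in $L^1(\Omega)$ as $t-s\to\infty$, uniformly in $x$ and in bounded
$\theta$. Call the limit $u_\theta(t,x)$. It has mean $\theta$, and it satisfies~\eqref{E:Mom} by
Fatou's lemma. It is stationary in time because the noise is. By Lemma~\ref{L:compare}(1), solutions
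depend continuously on their initial data for the norm $\cN_1$. Hence $u_\theta$ is, after any time
$r$, the solution restarted from $u_\theta(r)$. By~\eqref{E:smooth2}, $u_\theta(t)\in L^2_\rho$ almost
surely. So $\nu_\theta$ is invariant. By~\eqref{E:L1} and~\eqref{E:smooth2}, we also have
$\E\|u_\theta(0)-u_{\theta'}(0)\|_\rho\le C|\theta-\theta'|$, so $\theta\mapsto\nu_\theta$ is weakly
continuous.
\end{proof}

\begin{proof}[Proof of (c)]
By~\eqref{E:L1} and~\eqref{E:smooth2}, we may assume that $\mu=\vp$. Apply~\eqref{E:forget} at time
$t-1$, with $s=s'=0$ and $\vp'=\theta(t)$. For bounded $\vp$ we have $|\nabla P_t\vp|\le Ct^{-1/2}$ and
$|\partial_tP_t\vp|\le C/t$. So the last term in~\eqref{E:forget} tends to zero as $t\to\infty$, for
fixed $n$, $\tau$ and $x$. Together with the uniform convergence in (a), this gives
$\E|u(t-1,x;\vp)-u_{\theta(t)}(t-1,x)|\to0$ for each $x$. These expectations are bounded, so dominated
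convergence and~\eqref{E:smooth2} conclude.
\end{proof}

\begin{proof}[Proof of (d)]
Let $v$ have law $\nu$ and be independent of the noise. Let $v^A$ be its truncation to $[-A,A]$.
By~\eqref{E:L1} and~\eqref{E:smooth2},
\[
  \sup_{t\ge2}\E\|u(t,\cdot;v)-u(t,\cdot;v^A)\|_\rho\to0\quad\text{as }A\to\infty .
\]
Apply (c) conditionally on $v$, and recall that $u(t,\cdot;v)$ has law $\nu$. It follows that $\nu$ is
the weak limit of $\int\nu_\theta\,\pi_n(\ud\theta)$, where $\pi_n$ is the law of $P_{t_n}v^{A_n}(0)$
for suitable $t_n,A_n\to\infty$. The first absolute moments of the $\pi_n$ are at most
$\operatorname{ess\,sup}_x\E|v(x)|<\infty$. Take a weak limit point $\pi$, and use the continuity of
$\theta\mapsto\nu_\theta$.
\end{proof}

\subsection{Proof of part (b)}

Since $G(t,\cdot)\le(t'/t)^{d/2}G(t',\cdot)$ for $t\le t'$, the second integral in~\eqref{E:Init} is
bounded on $t\ge\tau/2$. By Theorem~\ref{T:Mom} and the Cauchy--Schwarz inequality,
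\begin{equation}\label{E:tail}
  \sup_{t\ge\tau/2}\E|u(t)|_*<\infty,\qquad
  \lim_{R\to\infty}\sup_{t\ge\tau/2}\E\big|u(t)1_{\{|x|>R\}}\big|_*=0 .
\end{equation}
Let $t\ge\tau$, $s=\tau/2$ and $0<h\le s/2$. Write
\[
  u(t)=P_h\big[u(t-h)1_{\{|x|\le R\}}\big]+P_h\big[u(t-h)1_{\{|x|>R\}}\big]+I_h ,
\]
where $I_h$ is the stochastic integral over $[t-h,t]$. Conditioning on $\F_{t-s}$ and using
Lemma~\ref{L:basic}, \eqref{E:kernel} and~\eqref{E:smooth}, we get
\[
  \E\|I_h\|_\rho\le C_s\Big(\int_0^hk(r/2)\,\ud r\Big)^{1/2}\big(1+\E|u(t-s)|_*\big).
\]
This is small for small $h$, uniformly in $t$. With $h$ fixed, the second term is small for large $R$,
by~\eqref{E:smooth} and~\eqref{E:tail}. On the event $|u(t-h)|_*\le a$, the first term lies in the
closed convex hull of $\{\pm a\,G(h,\cdot-y)/\sqrt{\rho(y)}:|y|\le R\}$, which is compact in
$L^2_\rho$. By~\eqref{E:tail}, this event has probability close to one for large $a$.

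Thus for every $\eta>0$ there is a compact set $\mathcal C$ with
$\PP(\operatorname{dist}(u(t),\mathcal C)>\eta)<\eta$ for all $t\ge\tau$. In a complete separable
metric space this implies tightness. \qed

\section{Non-existence -- Proof of Theorem~\ref{T:Sharp}}\label{S:Sharp}

In this section $\widehat f$ has a density, and $p=1+1/(2d)$. Recall that
$\zeta_t=Z^\lambda_t1_{Q_0}$ and $M_t=\langle\zeta_t\rangle$. With $c_0=(2\pi)^{-d/2}e^{-d/2}$, every
$\vp\ge0$ satisfies
\begin{equation}\label{E:Harnack}
  \E\big[Z^\lambda_{t+1}\vp\,\big|\,\text{the noise after time }1\big]=Z^\lambda_{1,t+1}P_1\vp,
  \qquad P_1\vp\ge c_0\sum_Q\vp(Q)1_Q .
\end{equation}

\subsection{Fractional moments above the critical point}

\begin{proposition}\label{P:VSD}
We have $\lambda_c<\infty$. For each $\lambda>\lambda_c$ there is $T\ge2$ such that
$\sum_Q\E[(Z^\lambda_T\vp)(Q)^{1/2}]\le1/4$ for all probability densities $\vp$ on $Q_0$.
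\end{proposition}

We need three lemmas.

\begin{lemma}\label{L:unbdd}
For $t>0$ there is $c>0$ such that $\|\zeta_t(Q_0)\|_q\ge c\exp(c\lambda^2(q-1))$ for all $\lambda>0$
and $q>1$. In particular, $\zeta_t(Q_0)$ is an unbounded random variable.
\end{lemma}
\begin{proof}
Let $N=\int_0^t\int G(1,y)W(\ud r,\ud y)$, and let $D=\exp(aN-a^2tk(1)/2)$ with $a>0$. The density $D$
shifts the noise by $aP_1\Gamma$, a positive continuous function. By the Feynman--Kac formula,
restricted to paths that stay in a fixed ball, $\E[D\zeta_t(Q_0)]\ge ce^{ca\lambda}$. The norm of $D$
with exponent conjugate to $q$ is $\exp(a^2tk(1)/(2(q-1)))$. Apply H\"older's inequality and optimize
over $a$.
\end{proof}

\begin{lemma}\label{L:crit}
Suppose that some stopping time $\tau$ with finitely many values satisfies
\begin{equation}\label{E:crit}
  \E\max_Q\zeta_\tau(Q)^p>c_0^{-p}.
\end{equation}
Then $\sum_Q\E[(Z^\lambda_T\vp)(Q)^{1/2}]\to0$ along a sequence $T\to\infty$, uniformly over
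probability densities $\vp$ on $Q_0$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} The function $m(t)=\E M_t^p$ is nondecreasing. Let $\tau\le t_1$. At time $\tau$, keep
only the mass in the heaviest cube. Then~\eqref{E:Harnack} and Jensen's inequality give
\[
  m(t_1+1+t)\ge c_0^p\,\E\big[\max_Q\zeta_\tau(Q)^p\big]\,m(t).
\]
Hence $m(t)\ge e^{ct}$ for large $t$. Also $\E M_t^2\le e^{Ct}$ for large $t$, by Lemma~\ref{L:basic}.
It follows that for every large $t$ there is $H\ge H_0:=e^{ct/(2p)}$ with
\begin{equation}\label{E:peak}
  \PP(M_t\ge H)\ge H^{-p}.
\end{equation}
Otherwise, with $H_1=e^{Ct/(2-p)}$, we would have
$m(t)\le H_0^p+p\log(H_1/H_0)+H_1^{p-2}\E M_t^2<e^{ct}$.

\textbf{Step 2.} Fix such $t$ and $H$. Let $R$ be the largest integer with $n:=(2R)^d\le H/2$, and let
$\Lambda=[-R,R)^d$. Then $t\le C\log R$. Suppose that $\vp\ge0$, $\langle\vp\rangle=1$ and
$\vp(\Lambda)\ge1/2$. Apply Lemma~\ref{L:compare}(2) to $P_1\vp$. Drive the pieces $c_0\vp(Q)1_Q$,
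$Q\subset\Lambda$, by independent noises, and give the remainder the coefficient zero. Together
with~\eqref{E:Harnack}, this yields
\[
  1+c_0\vp(\Lambda)(\bar X-1)\ \preceq\ 1+c_0\sum_{Q\subset\Lambda}\vp(Q)(X_Q-1)
  \ \preceq\ \langle Z^\lambda_{t+1}\vp\rangle .
\]
Here the $X_Q$ are $n$ independent copies of $M_t$, and $\bar X$ is their average. The first relation
comes from averaging over permutations of the $X_Q$. By~\eqref{E:peak},
\[
  \PP(\bar X\ge2)\ge\PP\big(\max_QX_Q\ge H\big)\ge cnH^{-p}\ge cR^{-1/2}.
\]
Since $\sqrt{1+y}\le1+y/2-c1_{\{y\ge c_0/2\}}$ for $y\ge-1$, we conclude that
\begin{equation}\label{E:drop}
  \E\langle Z^\lambda_{t+1}\vp\rangle^{1/2}\le1-cR^{-1/2}.
\end{equation}

\textbf{Step 3.} Now let $\vp$ be a probability density on $Q_0$. Put
$a_j=\E\langle Z^\lambda_{j(t+1)}\vp\rangle^{1/2}$, $J=\lfloor R/(t+1)\rfloor$ and $T=J(t+1)$. Up to
time $R$, the expected mass outside $\Lambda$ is at most $Ce^{-cR}$. If at least half of the mass lies
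in $\Lambda$, we use~\eqref{E:drop}. Otherwise the total mass is at most twice the mass outside
$\Lambda$. So $a_{j+1}\le(1-cR^{-1/2})a_j+Ce^{-cR}$ for $j<J$, and
$a_J\le C\exp(-c\sqrt R/\log R)$. Finally, by Jensen's inequality,
\[
  \sum_Q\E\big[(Z^\lambda_T\vp)(Q)^{1/2}\big]\le(2R)^da_J+\sum_{Q\not\subset\Lambda}(P_T\vp)(Q)^{1/2}.
\]
As $t\to\infty$ we have $R,T\to\infty$, and the right side tends to zero.
\end{proof}

Let $\mathsf G_\eps=\int_0^\infty e^{-\eps r}G(2r,\cdot)\,\ud r$, and define
\[
  K_\eps\psi(z)=\int\mathsf G_\eps(z-z')\psi(z')\Gamma(\ud z'),\qquad
  U(z)=K_01(z)=(2\pi)^{-d}\int e^{iz\cdot\xi}\,\frac{\widehat f(\ud\xi)}{|\xi|^2}.
\]
Then $0\le U\le\Upsilon(0)$, and $U$ vanishes at infinity by the Riemann--Lebesgue lemma. By Schur's
test, $K_\eps$ is bounded and self-adjoint on $L^2(\Gamma)$. For integrable $\vp\ge0$, put
\[
  V(\vp)=\sum_Q\vp(Q)^2,\qquad I(\vp)=\iint\vp(y)\vp(y')U(y-y')\,\ud y\,\ud y' .
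\]

\begin{lemma}\label{L:second}
For $t>0$ and integrable $\vp\ge0$,
\begin{equation}\label{E:super}
  \E\big[\langle Z^\lambda_t\vp\rangle^2+2\lambda^2I(Z^\lambda_t\vp)\big]
  \le\langle\vp\rangle^2+2\lambda^2I(\vp)+C_tV(\vp).
\end{equation}
If $\lambda>\lambda_c$, there is $T_1$ such that $\E V(Z^\lambda_{T_1}\vp)\ge2V(\vp)$ for all such $\vp$.
\end{lemma}
\begin{proof}
Let $\phi_t(z)=\int\E[Z^\lambda_t\vp(y)Z^\lambda_t\vp(y-z)]\ud y$ and
$h(t)=\int_0^t\int\phi_r\,\ud\Gamma\,\ud r$. It\^o's isometry gives
\begin{equation}\label{E:renew}
  \phi_t=P_{2t}\phi_0+\lambda^2\int_0^tP_{2(t-r)}(\phi_r\Gamma)\,\ud r,\qquad
  \E\langle Z^\lambda_t\vp\rangle^2=\langle\vp\rangle^2+\lambda^2h(t).
\end{equation}
Insert the first formula into $h(t)$ and into $\int\phi_tU$, and use
$\int_0^sP_{2r}\Gamma\,\ud r=U-P_{2s}U$. Adding the results,
\[
  h(t)+\int\phi_tU=\int\phi_0U+\lambda^2\int_0^t\!\!\int\phi_rU\,\ud\Gamma\,\ud r .
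\]
Choose a ball $B$ outside which $\lambda^2U\le1/2$. Then
\begin{equation}\label{E:local}
  h(t)+2\int\phi_tU\le2\int\phi_0U+2\lambda^2\Upsilon(0)\int_0^t\!\!\int_B\phi_r\,\ud\Gamma\,\ud r .
\end{equation}
By Lemma~\ref{L:basic}, $\phi_r\le C_tP_{2r}\phi_0$ for $r\le t$. The kernel
$\int_0^tP_{2r}(1_B\Gamma)\ud r$ is bounded and has Gaussian decay. So the last integral
in~\eqref{E:local} is at most $C_tV(\vp)$, which proves~\eqref{E:super}.

Now take $\vp=1_{Q_0}$. Iterating~\eqref{E:renew} gives
\begin{equation}\label{E:Laplace}
  \int_0^\infty e^{-\eps r}\phi_r\,\ud r=\sum_{n\ge0}(\lambda^2K_\eps)^n(\mathsf G_\eps*\phi_0),\qquad\eps\ge0 .
\end{equation}
The function $\mathsf G_0*\phi_0$ is bounded and $\Gamma$-integrable, so it lies in $L^2(\Gamma)$. If
$\lambda^2\|K_0\|<1$, then~\eqref{E:Laplace} with $\eps=0$ and~\eqref{E:local} show that $M$ is bounded
in $L^2(\Omega)$. Then $\lambda\le\lambda_c$, by~\eqref{E:point}. Hence $\lambda>\lambda_c$ forces
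$\lambda^2\|K_0\|>1$.

In that case there are $\eps>0$ and a bounded, compactly supported $\psi\ge0$ with
$\lambda^2(\psi,K_\eps\psi)>(\psi,\psi)$ in $L^2(\Gamma)$. By the spectral theorem and Jensen's
inequality, $(\psi,(\lambda^2K_\eps)^n\psi)\ge(\psi,\psi)$ for even $n$. Both $1$ and
$\mathsf G_\eps*\phi_0$ dominate a positive multiple of $\psi$. So~\eqref{E:Laplace} gives
$\int_0^\infty e^{-\eps r}\ud h(r)=\infty$, and $\E M_n^2$ is not $O(n)$. On the other hand,
iterating~\eqref{E:super} gives $\E M_n^2\le C+C\sum_{j<n}\E V(\zeta_j)$. Therefore $\E V(\zeta_n)$ is
unbounded.

The functional $V$ is convex, increasing and superadditive. By~\eqref{E:Harnack},
$\E V(Z^\lambda_{n+1}\vp)\ge c_0^2V(\vp)\,\E V(\zeta_n)$ for every $\vp\ge0$. Take $T_1=n+1$ for a
suitable $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:VSD}]
For large $\lambda$, Lemma~\ref{L:unbdd} gives~\eqref{E:crit} with $\tau=1$. Then $M_t\to0$ in
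probability along a sequence, by Lemma~\ref{L:crit}. In view of~\eqref{E:point}, $\lambda_c<\infty$.

Now let $\lambda>\lambda_c$. By Lemma~\ref{L:crit}, it suffices to prove~\eqref{E:crit}. We observe
$\zeta$ at the times $nT_1$ only. Let $M_n$, $V_n$ and $S_n$ denote its total mass, the value of $V$,
and its largest cube mass at the $n$-th such time. Write $\E_n$ for the conditional expectation at that
time, and $M^*$, $S^*$ for the suprema over $n$. By Lemma~\ref{L:second}, and by Lemma~\ref{L:basic}
with $q=4$,
\[
  V_n\le S_nM_n,\qquad \E_nV_{n+1}\ge2V_n,\qquad \E_nV_{n+1}^2\le C_1V_n^2 .
\]
For $a\ge2$, let $\tau=\inf\{n:V_n>a^2\}$ and $\Sigma_N=\E\sum_{n<\tau\wedge N}V_n$. The second
inequality gives $\Sigma_N\le\E V_{\tau\wedge N}$. The third gives
$\E_n[V_{n+1};V_{n+1}>2C_1a^2]\le V_n/2$ on $\{\tau>n\}$. Hence
\[
  \Sigma_N\le\E[V_N;\tau>N]+2C_1a^2\,\PP(\tau\le N)+\tfrac12\Sigma_N .
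\]
The first term on the right is at most $a^2$, so $\Sigma_\infty<\infty$. That term therefore tends to
zero, and $\Sigma_\infty\le4C_1a^2\PP(\tau<\infty)$. By~\eqref{E:super} and optional stopping,
$\E M_{\tau\wedge N}^2\le C+Ca^2\PP(\tau<\infty)$. Doob's inequality and $V_n\le S_nM_n$ now give a
constant $C_2\ge1$ such that, for every $\kappa>0$,
\[
  \PP(M^*>a)\le C_2\PP(\tau<\infty)+Ca^{-2}\le C_2\PP(M^*>\kappa a)+C_2\PP(S^*>a/\kappa)+Ca^{-2}.
\]

Suppose that $a^p\PP(S^*>a)$ is bounded in $a$. Take $\kappa=2C_2$ and iterate the last inequality.
The remainder after $j$ steps is $C_2^j\PP(M^*>\kappa^ja)\le2^{-j}$, and we obtain
$\PP(M^*>a)\le Ca^{-p}$. Then $M$ is bounded in $L^{p'}$ for $1<p'<p$. By~\eqref{E:point}, this
contradicts $\lambda>\lambda_c$. So $a^p\PP(\max_{n\le N}S_n>a)>c_0^{-p}$ for some $a$ and $N$. The
first time at which $S_n>a$, truncated at $N$, satisfies~\eqref{E:crit}.
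\end{proof}

\subsection{Extinction for asymptotically linear coefficients}

\begin{proposition}\label{P:ext}
Let $\lambda>\lambda_c$. Let $\sigma$ be Lipschitz and vanish on $(-\infty,0]$. Suppose that
$\sigma(y)\ge c_1y$ and $|\sigma(y)-\lambda y|\le C_1$ for $y\ge0$, where $c_1>0$. Let $v$ solve the SHE
with coefficient $\sigma$, started from a constant $A\ge1$. There are $T\ge2$ and $C$, independent of
$A$, such that
\[
  \sum_{j\ge\log_2A}\PP\big(v(jT)(Q_0)\ge\tfrac12\big)\le C .
\]
\end{proposition}
\begin{proof}
We have $v=\cZ^\beta A\ge0$, where $\beta=\sigma(v)/v$, with $\beta=\lambda$ on $\{v=0\}$. Thus
$\beta\ge\min(c_1,\lambda)$. Take $T$ from Proposition~\ref{P:VSD}. Fix $j$, write $\E_j$ for the
conditional expectation given $\F_{jT}$, and put
\[
  m_j=v(jT)(Q_0),\qquad w_Q(t)=\cZ^\beta_{jT,t}\big(v(jT)1_Q\big),\qquad w=w_{Q_0}((j+1)T).
\]
Then $v=\sum_Qw_Q$ and $0\le w_Q\le v$. Therefore $|(\beta-\lambda)w_{Q_0}|\le C_1$. By
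Lemma~\ref{L:basic}, $w$ differs from the PAM with the same data at time $jT$ by at most a constant in
conditional $L^2$ norm.

By Jensen's inequality, the cubes outside a fixed finite set contribute at most $\sqrt{m_j}/8$ to
$\sum_Q\E_j[w(Q)^{1/2}]$. By Proposition~\ref{P:VSD}, the others contribute at most $\sqrt{m_j}/4+C$. So
there is $\bar m\ge1$ such that
\begin{equation}\label{E:half}
  \sum_Q\E_j\big[w(Q)^{1/2}\big]\le\tfrac12\sqrt{m_j}\qquad\text{on }\{m_j\ge\bar m\}.
\end{equation}

Let $\chi(y)=\min(y,\sqrt{\bar my})$ and $x_j=\E\chi(m_j)$. The function $\chi$ is subadditive, and the
joint law of the $w_Q$ is invariant under integer translations. Hence
\[
  x_{j+1}\le\sum_Q\E\chi\big(w_Q((j+1)T)(Q_0)\big)=\sum_Q\E\chi(w(Q)).
\]
On $\{m_j<\bar m\}$ we use $\sum_Q\E_j\chi(w(Q))\le\E_j\langle w\rangle=m_j=\chi(m_j)$. On the
complement we use~\eqref{E:half}. This gives
\[
  x_{j+1}\le x_j-\tfrac12\E\big[\chi(m_j);m_j\ge\bar m\big]\le\tfrac12x_j+\tfrac12\bar m .
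\]
Since $x_0\le A$, the second bound gives $x_j\le2\bar m$ for $j\ge\log_2A$. Summing the first bound
then gives $\sum_{j\ge\log_2A}\PP(m_j\ge\bar m)\le4$.

It remains to show that $\PP(m_{j+1}\ge\bar m\,|\,\F_{jT})\ge c>0$ on $\{m_j\ge1/2\}$. On this event,
$Y=w(Q_0)/(2m_j)$ satisfies $Y\le m_{j+1}$, and $\E_jY^2\le C$ by Lemma~\ref{L:basic}. Let $\zeta'$ be
the PAM with parameter $\min(c_1,\lambda)$ started from $1_{Q_0}$. By Lemma~\ref{L:compare}(3),
\eqref{E:Harnack} and Lemma~\ref{L:unbdd},
\[
  \E_j(Y-\bar m)_+\ge\E\big(\tfrac12c_0\zeta'_{T-1}(Q_0)-\bar m\big)_+>0 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Construction of the coefficient}

Choose $L=\ell_0\ge\ell_1\ge\cdots$ with $\ell_k\to\ell$ and $\ell_k>\lambda_c$ for all $k$. Put
$b_0(y)=Ly_+$ and
\[
  b_k(y)=b_{k-1}(y)+\eps_k\min\big(1,(y+k)_+\big)-(\ell_{k-1}-\ell_k)\big(y-1/\eps_k\big)_+ .
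\]
The decreasing numbers $\eps_k\in(0,2^{-k}L]$ will be chosen inductively. Note that
\begin{equation}\label{E:close}
  |b_k(y)-b_{k-1}(y)|\le\eps_k(1+Ly^2).
\end{equation}
The limit $b=\lim b_k$ is positive and increasing. Its slope is $\eps_k$ on $(-k,1-k)$, and on
$(0,\infty)$ its slope decreases from $L$ to $\ell$. So $L_b=L$ and $\ell_b=\ell$.

Suppose that $\eps_1,\dots,\eps_k$ have been chosen. The function $\sigma(y)=b_k(y-k)$ satisfies the
hypotheses of Proposition~\ref{P:ext} with $\lambda=\ell_k$. Let $J$ be a large integer, let $A=J^k$,
and let $v$ be as in that proposition. There is a time $t_k\in[JT,2JT]$ with
\begin{equation}\label{E:s1}
  \PP\big(v(t_k)(Q_0)\ge\tfrac12\big)\le C/J .
\end{equation}
Let $\mathcal B_k$ be the set of $\vp$ with $\int\vp^2(1+|x|)^{-k}\ud x\le k$. For
$\vp\in\mathcal B_k$ and $x\in Q_0$,
\begin{equation}\label{E:s2}
  P_{t_k}(\vp-A+k)_+(x)\le\frac{P_{t_k}(\vp^2)(x)}{A-k}\le\frac{Ct_k^{k/2}}{A-k}\le CJ^{-k/2}.
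\end{equation}
The constants do not depend on $J$. Fix $J\ge k$ so large that both right sides are at most $1/k$.

The field $v-k$ solves the SHE with coefficient $b_k$, started from $A-k$. Let $u$ denote solutions
with the final coefficient $b$. The difference between $u(\cdot,\cdot;A-k)$ and $v-k$ solves a linear
equation with $|\beta|\le L$ and source $(b-b_k)(v-k)$. By~\eqref{E:close} and Lemma~\ref{L:basic}, we
can impose an upper bound on $\sum_{j>k}\eps_j$ which guarantees that
\begin{equation}\label{E:s3}
  \cN_2\big(u(t_k,\cdot;A-k)-v(t_k)+k\big)\le1/k .
\end{equation}
All later choices are made subject to this bound. This completes the induction.

By Lemma~\ref{L:compare}(1), $u(t_k,\cdot;\vp)\le u(t_k,\cdot;A-k)+\cZ^\beta_{t_k}(\vp-A+k)_+$ for some
$|\beta|\le L$. The mean of the last term is the left side of~\eqref{E:s2}. So
\eqref{E:s1}--\eqref{E:s3} and Markov's inequality give
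\[
  \sup_{\vp\in\mathcal B_k}\PP\Big(\int_{Q_0}u(t_k,x;\vp)\,\ud x\ge1-k\Big)\le\frac9k .
\]
Every $\vp$ in the theorem belongs to $\mathcal B_k$ for all large $k$. This proves the convergence to
$-\infty$. The functional $v\mapsto v(Q_0)$ is continuous on each $L^2_\rho$, so the statements on
invariant measures and on tightness follow. \qed

\section{Discussion and examples}\label{S:Disc}

\subsection{Comparison with the weak-noise condition}\label{SS:compare}

The renewal equation for the two-point function gives
$\E[Z^\lambda_t1(0)^2]\le\sum_n\lambda^{2n}K_0^n1(0)$. Since $K_01=U\le\Upsilon(0)$, this
proves~\eqref{E:order} for every noise.

The measure $U\Gamma$ is nonnegative definite, so $K_0^21=\mathsf G_0*(U\Gamma)$ is largest at the
origin. Hence
\[
  \lambda_2\ge\Big(\int\mathsf G_0\,U\,\ud\Gamma\Big)^{-1/4}.
\]
If $\widehat f$ has a density, then $U(z)<\Upsilon(0)$ for all $z\ne0$. Moreover
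$\int\mathsf G_0\,\ud\Gamma=\Upsilon(0)<\infty$, so $\Gamma$ has no atom at the origin. It follows that
$\lambda_2>\Upsilon(0)^{-1/2}$. Thus, for these noises, (A) is strictly weaker than~\eqref{E:WN} even
for the PAM.

This disagrees with the converse half of~\cite[Lemma~2.3]{JKKM}, which states that~\eqref{E:WN} is
necessary for bounded second moments. The renewal equation used there drops the dependence of the heat
kernel on the spatial variable; compare~\eqref{E:renew}.

\subsection{Coefficients, kernels and initial conditions}

\begin{example}[Sublinear coefficients]
If $b$ is bounded, or grows sublinearly uniformly in $x$, then $\ell_b=0$. Theorem~\ref{T:Main} then
holds for every noise with $\Upsilon(0)<\infty$. For instance, it covers $b(y)=\kappa(2+\sin y)$ for all
$\kappa$, whereas~\eqref{E:WN} requires $\kappa^2\Upsilon(0)<1$.
\end{example}

\begin{example}[Bessel and Riesz-type kernels]
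Let $d\ge3$. Consider $\widehat f(\xi)=(1+|\xi|^2)^{-s/2}$ with $s>d-2$, or
$\Gamma(\ud x)=(1+|x|^2)^{-s/2}\ud x$ with $s>2$. In both cases $\widehat f$ has a density, and
$\Upsilon_{-\eps}(0)<\infty$ for small $\eps>0$. The same is true for sums of these kernels and for
mollified white noise. So Corollary~\ref{C:iff} gives the exact threshold for the Bessel, Mat\'ern and
Riesz-type examples of~\cite{CE}.
\end{example}

\begin{example}[Initial conditions]
Part (c) of Theorem~\ref{T:Main} applies to bounded functions, to finite measures such as $\delta_0$,
and to $|x|^{-\alpha}\ud x$ with $0<\alpha<d$. In the last two cases the law of $u(t)$ converges to
$\nu_0$. Part (d) applies to every translation invariant $\nu$ with a finite first moment, and to every
$\nu$ with uniformly bounded second moments.
\end{example}

\subsection{Cases left open}

If $\Upsilon_{-\eps}(0)=\infty$ for every $\eps>0$, we prove existence only for $\ell_b<\lambda_2$. This
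happens, for example, when $\widehat f(\xi)$ behaves like $|\xi|^{2-d}\log^{-2}(1/|\xi|)$ at the origin.
The inequality $\lambda_2<\lambda_c$ is known for lattice polymers (see~\cite{JL} for references); we
neither prove nor use it here. Theorem~\ref{T:Sharp} includes the critical growth rate
$\ell_b=\lambda_c$, but not the case in which the Lipschitz constant itself equals $\lambda_c$. It also
does not exclude invariant measures carried by functions of superpolynomial growth.

\end{document}
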